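\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\RP{\mathbb{RP}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\e{\epsilon}
\def\al{\alpha}
\def\be{\beta}
\def\ka{\kappa}
\def\ze{\zeta}
\def\De{\Delta}
\def\ii{\mathrm i}
\def\la{\langle}
\def\ra{\rangle}

\title[Pentagram maps converging to AGD flows]{Integrable generalizations of the pentagram map that converge to all AGD flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a commuting, completely integrable family of projectively natural maps on twisted polygons in $\RP^m$. For $m=2$ it contains the pentagram map. For every $k$ and $m$, an explicit product of these maps discretizes the $k$-th Adler--Gel'fand--Dickey flow. We prove convergence of whole orbits: the iterates of a polygon inscribed in a smooth curve converge, with all their difference quotients, to the solution of the flow for as long as it exists. For closed convex curves this is for all time. In particular, orbits of the pentagram map converge to solutions of the Boussinesq equation.
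\end{abstract}
\maketitle

\section{Introduction}

Draw the shortest diagonals of a polygon $(v_i)$ in the projective plane and intersect each one with the next. The points $\overline{v_iv_{i+2}}\cap\overline{v_{i+1}v_{i+3}}$ form a second polygon, the image of the first under Schwartz's pentagram map \cite{S}. Ovsienko, Schwartz and Tabachnikov \cite{OST} proved that this map is completely integrable on twisted polygons. They also expanded one step of it near a smooth curve, and found the Boussinesq equation in the leading term.

That equation belongs to the Adler--Gel'fand--Dickey (AGD) hierarchies. Put $n=m+1$. A nondegenerate curve $\gamma$ in $\RP^m$ has a lift $\Gamma$ to $\R^n$ annihilated by an operator
\[
L=\partial^n+U_2\partial^{n-2}+\dots+U_n,
\]
and the $k$-th AGD flow is
\begin{equation}\label{AGD}
\Gamma_t=Q_k\Gamma,\qquad L_t=[Q_k,L],\qquad Q_k=(L^{k/n})_+ .
\end{equation}
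The Boussinesq equation is the case $k=m=2$.

Mar\'i Beffa \cite{M1} proposed to discretize the flows \eqref{AGD} by geometric maps on polygons. She found intersections of subspaces with third order limits in low dimensions, conjectured a pattern for general $k$, and asked which of the discretizations are integrable. Many integrable pentagram maps have been found since \cite{KS1,M2,KS2,I,IK}, but the limit of each of these is the flow $k=2$. Nackan and Speciel \cite{NS} gave a parameter count suggesting that one intersection of subspaces cannot produce every flow, even if integrability is not required.

A second problem is already present for the pentagram map itself. In the works above, the continuous limit is the leading term of \emph{one} step, applied to vertices a distance $\e$ apart. To follow the flow for a unit of time one needs about $\e^{-k}$ steps, and the expansion of one step does not show that the polygon stays close to a smooth curve for that long. To our knowledge, convergence of the orbits has not been proved for any pentagram map.

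In this paper we address both problems. Our maps $T_\al$, $-1<\al<1$, place a new vertex $\tilde v_i$ on each shortest diagonal $\overline{v_iv_{i+2}}$. The hyperplane through $\tilde v_i,\dots,\tilde v_{i+m-1}$ cuts the side $\overline{v_iv_{i+1}}$ at a point $w_i$. We require the points $w_i,w_{i+1},\tilde v_i$ to have the same Menelaus ratio, determined by $\al$, in every triangle $v_iv_{i+1}v_{i+2}$. For the $m$ values $\al=\cos(\pi l/n)$ this is a pure incidence condition: the hyperplane passes through a vertex. We let $T_{-1}$ be the shift of indices by two.

The maps $T_\al$ commute and share a Lax operator. Our main result, Theorem \ref{main}, concerns their products. Suppose that
\begin{equation}\label{g}
g_\nu(\ka):=\prod_{l=1}^J\Big(\frac{1-\al_l\ka}{1-\ka}\Big)^{\nu_l}=1+c\ka^k+O(\ka^{k+1}),\qquad c\neq0 .
\end{equation}
Then the image of the polygon $v_i=\gamma(\e i)$ under $\prod_l T_{\al_l}^{\lfloor q\nu_l\rfloor}$ converges to the solution of \eqref{AGD} at time $t$, as $\e\to0$ and $cq\e^k\to t$. This holds for every smooth twisted curve, on the whole interval of existence. Corollary \ref{cor} draws three consequences. Every AGD flow, in every dimension, is the limit of the iterates of one explicit integrable map. The flows $k\le m$ considered in \cite{M1} can be obtained from the incidence maps alone. Finally, the orbits of the pentagram map, and of the short-diagonal maps of \cite{KS1}, converge to the flow $k=2$.

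In general the maps $T_\al$ are implicit, so a new vertex depends on all the old ones, with exponentially decaying influence. We define them on an open set containing all sufficiently fine polygons inscribed in any given curve. They do not have the particular form conjectured in \cite{M1}, and we make no claim about that conjecture.

Several ideas come from earlier work. The Lax operator, built from the even and odd parts of a difference operator, is Izosimov's \cite{I}. Our maps are Darboux transformations of it. Discretization by Darboux transformations, and the use of several lattice parameters to isolate a higher flow, go back to Miwa \cite{Mi} and to the lattice Gel'fand--Dickey hierarchy \cite{NPCQ}; see \cite{NPZZ} for a projective version in the plane. For $m=1$ our maps are the cross-ratio dynamics studied in \cite{AFIT}. The use of spectral invariants for Sobolev bounds follows \cite{KVZ}, and conservation laws were used for the continuum limits of the Ablowitz--Ladik and Toda lattices in \cite{KOVW,KL}. The main new step is to find conserved quantities that control all differences of the invariants of a polygon, uniformly in the number of vertices. They are divided differences of a Floquet exponent at the zeros of Chebyshev polynomials.

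In section 2 we collect what we need about AGD flows. In section 3 we construct the maps and relate them to the pentagram map. In section 4 we find their formal limits and conserved quantities, and prove convergence.

\section{Projective curves and AGD flows}

\subsection{The flows and their formal eigenfunction}

A \emph{twisted curve} is a smooth map $\gamma:\R\to\RP^m$, $m\ge1$, with a lift $\Gamma$ such that $\det(\Gamma,\Gamma',\dots,\Gamma^{(m)})$ is a nonzero constant and $\Gamma(x+1)=M\Gamma(x)$ for a fixed matrix $M$. Then $L\Gamma=0$, where the coefficients $U_j$ of $L$ are real and $1$-periodic. A smooth periodic solution of the equation for $L$ in \eqref{AGD} determines $\Gamma(\cdot,t)$ from $\Gamma(\cdot,0)$, with the same monodromy $M$; see \cite{M1,TW}.

We use the following standard facts \cite{D}. Give $\partial$ weight $1$ and $U_j^{(l)}$ weight $j+l$. Then $Q_k$ is homogeneous of weight $k$, and $[Q_k,L]$ has order at most $n-2$. The equation $L\Psi=\ka^n\Psi$ determines a unique formal series $\Psi'/\Psi=\ka+O(\ka^{-1})$ whose coefficients are differential polynomials in the $U_j$, and
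\begin{equation}\label{Q}
Q_k\Psi/\Psi=\ka^k+O(\ka^{-1}).
\end{equation}
Looking at the highest derivative, we also see that for a differential operator $R$
\begin{equation}\label{Rzero}
R\Psi/\Psi=O(\ka^{-1})\quad\text{implies}\quad R=0 .
\end{equation}

\subsection{Uniqueness of solutions}

Existence of solutions will follow from the discretization, but we need uniqueness in advance.

\begin{lemma}\label{unique}
Two smooth periodic solutions $L,\tilde L$ of \eqref{AGD} on $[0,t_0]$ that agree at $t=0$ are equal.
\end{lemma}

\begin{proof}
For $\mu\in\mathbb C$, the compatible system $L\psi=\mu\psi$, $\psi_t=Q_k\psi$ has an $n$-dimensional space of solutions. Given one of them, let $\tilde\psi$ be the solution of the system for $\tilde L$ that equals $\psi$ at $t=0$. At a fixed point $(x,t)$ we have $\tilde\psi=\sum_{l<n}g_l(\mu)\psi^{(l)}$, with $g_l$ independent of $\psi$. Both systems, written in first order form, are polynomial in $\mu$. So the $g_l$ are entire functions of finite order.

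Let $\mu\to\infty$ along a nonreal ray. The real parts of the $n$ roots $\ka$ of $\ka^n=\mu$ are then separated by a fixed multiple of $|\ka|$. Each root gives a nowhere vanishing Floquet solution for which $\psi^{(l)}/\psi$ has the asymptotic expansion $\Psi^{(l)}/\Psi$, uniformly in $x$ and $t$. This is classical: periodic gauge transformations diagonalize the first order system up to any power of $\ka^{-1}$, and the separation lets one remove the remaining off-diagonal terms by a contraction.

The Floquet multipliers are distinct, so the Floquet solutions can be normalized to satisfy $\psi_t=Q_k\psi$. By \eqref{Q}, both $\partial_t\log\psi$ and $\partial_t\log\tilde\psi$ equal $\ka^k+O(\ka^{-1})$. Hence for each of the $n$ roots
\[
\sum_{l<n}g_l(\mu)\ka^l\big(1+O(\ka^{-1})\big)=\tilde\psi/\psi=1+O(\ka^{-1}).
\]
Solving this Vandermonde system gives $g_0\to1$ and $g_l\to0$ for $l>0$, along every nonreal ray. By the Phragm\'en--Lindel\"of theorem in narrow sectors the $g_l$ are bounded, hence constant. Thus $\tilde\psi=\psi$ for all $\psi$, and $\tilde L=L$.
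\end{proof}

\section{The pentagram map and a commuting family}

\subsection{Invariants of twisted polygons}

Let $S$ be the shift, $(Sf)_i=f_{i+1}$, and let $\De=S-1$. We write $f^+$ for the shifted sequence and $\la f\ra$ for the mean of a periodic sequence.

A \emph{twisted $N$-gon} is a sequence $v_i\in\RP^m$ with $v_{i+N}=Mv_i$, any $n$ consecutive points being independent. We always put $\e=1/N$. For a lift $V$, the vector $V_{i+n}$ is a combination of $V_i,\dots,V_{i+n-1}$. If the coefficient of $V_{i+n-1}$ never vanishes, we can rescale the lift to make it equal to $n$. This \emph{normalized lift} is unique up to a constant, and it satisfies
\[
DV=0,\qquad D=\De^n+u_2\De^{n-2}+\dots+u_n .
\]
The $N$-periodic sequences $u=(u_2,\dots,u_n)$ determine the polygon up to projective equivalence. The value $u=0$ gives equally spaced points on the rational normal curve.

We call $u$ \emph{small} if $\sup|u_j|$ is less than a constant that may depend on $m$ and on the parameters in use, but never on $N$. A family of invariants $u$, of varying periods $1/\e$, is \emph{regular} if $|\De^lu_j|\le C_l\e^{j+l}$ for all $j,l$. Sequences $f$ \emph{converge smoothly} to a function $\varphi$ if, for each $l$, we have $\e^{-l}\De^lf_i-\varphi^{(l)}(\e i)\to0$ uniformly for bounded $\e i$.

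\begin{lemma}\label{sample}
For large $N$ the polygons $v_i=\gamma(\e i)$ have normalized lifts that converge smoothly to $\Gamma$, and $\e^{-j}u_j$ converges smoothly to $U_j$.
\end{lemma}

\begin{proof}
Put $X_i=\Gamma(\e i)$. By Cramer's rule $\De^nX+\sum_{j\ge1}\e^ja_j\De^{n-j}X=0$, where $a_1\to0$ smoothly. Define $f$ by $f_0=1$ and $f_{i+n}/f_{i+n-1}=n/(n-\e a_1(i))$. Then $V=fX$ is normalized and $f\to1$ smoothly. Now apply Cramer's rule to $V$.
\end{proof}

Write $D=D_e+D_o$, separating even and odd powers of $S$. Following \cite{I}, our Lax operator is the pencil
\[
D_\mu=D-\mu\hat D,\qquad \hat D=(-1)^n(D_e-D_o)=(S+1)^n+\sum_j(-1)^ju_j(S+1)^{n-j}.
\]

\subsection{Quasi-local functions}

For a monomial $\pi$ in the variables $u_j(i)$, $i\in\Z$, let $\operatorname{rad}\pi$ be the largest $|i|$ that occurs. Let $\A$ consist of the series $h=\sum c_\pi\pi$ such that
\[
\|h\|=\sum|c_\pi|\,\delta^{\deg\pi}e^{\eta\operatorname{rad}\pi}<\infty
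\]
for some $\delta,\eta>0$. Such a series assigns to each small $u$ the sequence $i\mapsto h(S^iu)$, of the same period, and it is determined by these values. The norm is submultiplicative, and $S^{\pm1}$ has norm at most $e^\eta$. After shrinking $\delta$ we can apply analytic functions to elements of $\A$, and substitute for the $u_j$ elements of $\A$ without constant term.

\begin{lemma}\label{IFT}
Let $\Phi$ be a polynomial in finitely many shifts of $y$ and $u$, with $\Phi(0,0)=0$. Suppose its linear part in $y$ is $q(S)y$, where $q$ has no zeros on the unit circle. For small $u$, the equation $\Phi=0$ has a unique small bounded solution $y$, and it is given by an element of $\A$.
\end{lemma}

\begin{proof}
The Laurent coefficients of $1/q$ decay exponentially. So $q(S)^{-1}$ is bounded on $\ell^\infty$, and also in the norm above if $\eta$ is small. In both spaces $y\mapsto y-q(S)^{-1}\Phi(y,u)$ is a contraction of a small ball when $\delta$ is small.
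\end{proof}

Let $\F$ be the ring of formal series in symbols $\De^lu_j$ of weight $j+l$, on which $S=1+\De$ acts as an automorphism. Newton's formula $u_j(i)=\sum_l\binom il\De^lu_j$ defines a homomorphism $\A\to\F$ that commutes with $S$ and with substitutions. We call it the \emph{expansion}. The \emph{weight} of $h\in\A$ is the lowest weight in its expansion.

\begin{lemma}\label{expand}
Let $h\in\A$ have weight at least $W$. Then $h=\sum c_\pi\pi$, where $\sum|c_\pi|\delta^{\deg\pi}<\infty$ and each $\pi$ is a product of shifts of the $\De^lu_j$. Each product either has weight exactly $W$, or has greater weight and contains no differences.

If $|u_j|\le R\e^j$, the products of the second kind contribute $O_R(\e^W)$. On a regular family, $\De^lh(u)=O(\e^{W+l})$ for all $l$.
\end{lemma}

\begin{proof}
Take a product of $d$ factors based at sites $|i|\le r$. By telescoping, it equals the same product based at site $0$, plus at most $dr$ signed products of the same kind with one more difference. Apply this to each monomial of weight less than $W$, and again to the new products while their weight is less than $W$. A monomial of radius $r$ produces $O((1+Wr)^W)=O(e^{\eta r})$ terms, so the sum converges as stated. The products based at $0$ of weight less than $W$ add up to the corresponding part of the expansion, which is zero.

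A product of the second kind and of degree $d$ is at most $R^d\e^{\max(W,2d)}\le C_R\,\e^W\delta^d$ for small $\e$. For the last claim, apply the decomposition to $\De^lh$, which has weight at least $W+l$.
\end{proof}

\subsection{The maps $T_\al$}

For $\al=\cos\theta$, $0<\theta<\pi$, put
\[
\ze=e^{\ii\theta},\qquad \mu=\ze^n,\qquad z=\frac{1+\ze}{1-\ze},\qquad \tau=\frac{\cos n\theta+(-1)^n}{\cos n\theta-(-1)^n}.
\]
Then $z^2=(\al+1)/(\al-1)<0$. We call $\al$ a \emph{node} if $\mu=\pm1$, that is, if $\al=\cos(\pi l/n)$ with $1\le l\le m$. The nodes are the values for which $\tau$ is $0$ or $\infty$.

When $u=0$ we have $D_\mu=p(S)$, where
\[
p(x)=(x-1)^n-\mu(x+1)^n .
\]
The roots of $p$ are simple and have the form $\ii\cot(\theta/2+\pi j/n)$. Hence the roots of modulus $|z|$ are $\pm z$ if $\al$ is a node, and only $z$ otherwise.

Let $u$ be small, let $b$ be a sequence uniformly close to $z^2$, and set
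\[
P=S^2-b,\qquad \tilde V=\tfrac{1-\al}2\,PV .
\]
The point $\tilde v_i=[\tilde V_i]$ lies on $\overline{v_iv_{i+2}}$. Any $n$ consecutive $\tilde v_i$ are independent, since this is true for $u=0$, $b=z^2$. The hyperplane through $\tilde v_i,\dots,\tilde v_{i+m-1}$ cannot contain both $v_i$ and $v_{i+1}$, because it would then contain $v_i,\dots,v_{i+m}$. So it meets $\overline{v_iv_{i+1}}$ in one point, $w_i=[V_{i+1}-x_iV_i]$. The Menelaus ratio of $w_i,w_{i+1},\tilde v_i$ is the projective invariant $x_ix_{i+1}/b_i$.

\begin{definition}\label{def}
We write $\tilde v=T_\al v$ if this ratio equals $\tau$ for all $i$. For $\tau=0$ this is taken to mean that $w_i=v_{i+1}$ for all $i$, and for $\tau=\infty$ that $w_i=v_i$ for all $i$. We also set $T_{-1}=S^2$, which corresponds to $b=0$.
\end{definition}

\begin{proposition}\label{exist}
For small $u$, exactly one $b$ close to $z^2$ satisfies Definition \ref{def}. It is real, and it is given by an element $b_\al\in\A$. It is characterized by
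\begin{equation}\label{char}
\ker P\subset\ker D_\mu\ \text{ if $\al$ is a node},\qquad \ker P\cap\ker D_\mu\ne0\ \text{ otherwise}.
\end{equation}
In the second case the common solution satisfies $\psi^+=z\rho\psi$ with $\rho\in\A$ close to $1$, and $b_\al=z^2\rho\rho^+$.
\end{proposition}

\begin{proof}
Divide on the right by $P$:
\begin{equation}\label{div}
D_e=G_eP+A,\qquad D_o=G_oP+BS .
\end{equation}
Here $A,B$ are sequences and $G_e+G_o$ has order $m-1$. From $DV=0$ we get $w_i=[A_iV_i+B_iV_{i+1}]$. Put $\mu'=(-1)^n\mu$, so that $\tau=(1+\mu')^2/(1-\mu')^2$. The remainder of $D_\mu$ is
\[
(1-\mu')A+(1+\mu')BS .
\]
For $u=0$, $b=z^2$, the constants $A$ and $B$ are nonzero multiples of $1+\mu'$ and $1-\mu'$ respectively.

At a node, the definition says that this remainder vanishes, which is \eqref{char}. This is one polynomial equation for $b/z^2-1$. Its linear part is a nonzero multiple of $p(zS)/(S^2-1)$, so Lemma \ref{IFT} applies.

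Otherwise put $r=-(1-\mu')A/((1+\mu')B)$, which is close to $z$. The definition says that $rr^+=b$. A solution of $P\psi=0$ lies in $\ker D_\mu$ exactly when $\psi^+=r\psi$, so the definition is again equivalent to \eqref{char}. We therefore have to find $\rho$ close to $1$ such that $\psi^+=z\rho\psi$ implies $D_\mu\psi=0$. This is a polynomial equation for $\rho-1$ with linear part $p(zS)/(S-1)$, and Lemma \ref{IFT} applies.

Uniqueness holds among complex $b$ and the condition on $b$ is real, so $b_\al$ is real.
\end{proof}

Since $b_\al$ is periodic, $T_\al v$ is a twisted polygon with the same monodromy as $v$. Define
\[
F_\al=\tfrac12\big\la\log(b_\al/z^2)\big\ra .
\]

\begin{proposition}\label{Lax}
The following statements hold for small $u$.
\begin{enumerate}
\item The lift $\tilde V$ is normalized, and its invariants $\tilde u_j$ lie in $\A$ and vanish at $u=0$. There is an operator $\tilde P=S^2-\tilde b$ such that
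\begin{equation}\label{lax}
\tilde D_\lambda P=\tilde PD_\lambda\qquad\text{for all }\lambda\in\mathbb C .
\end{equation}
\item For $\be\ne\al$, the map $T_\al$ preserves $F_\be$ and commutes with $T_\be$, also on lifts.
\item $T_\al$ is invertible. If $\dagger$ is the anti-involution of difference operators with $S^\dagger=S$ and $f^\dagger_i=f_{-i}$, then $T_\al^{-1}=\dagger\,T_\al\,\dagger$ on the operators $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\tilde b=bA^{++}/A$ if $A\neq0$, and $\tilde b=b^+B^{++}/B$ if $B\ne0$. When both are nonzero the two formulas agree, because $AA^+=\tau bBB^+$. In all cases
\[
\tilde PA=A^{++}P,\qquad \tilde PBS=B^{++}SP .
\]
By \eqref{div}, there are an even operator $\tilde D_e$ and an odd operator $\tilde D_o$ with $\tilde PD_e=\tilde D_eP$ and $\tilde PD_o=\tilde D_oP$. This gives \eqref{lax} and $\tilde D\tilde V=0$. Comparing the two top coefficients gives $\tilde D=S^n-nS^{n-1}+\cdots$.

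(2) Put $f=b_\be-b_\al$. On $\ker(S^2-b_\be)$ the operator $P$ is multiplication by $f$, so it maps this kernel onto that of $S^2-b_\be f^{++}/f$. By \eqref{lax} and \eqref{char},
\begin{equation}\label{Bianchi}
b_\be(\tilde u)=b_\be\,f^{++}/f .
\end{equation}
Thus $F_\be$ is preserved. Multiplying out, one finds
\[
(S^2-b_\be f^{++}/f)(S^2-b_\al)=(S^2-b_\al f^{++}/f)(S^2-b_\be),
\]
which is the commutativity.

(3) The operation $\dagger$ preserves the normalization and the parity splitting. Equation \eqref{lax} gives $D^\dagger\tilde P^\dagger=P^\dagger\tilde D^\dagger$. So $\dagger\,T_\al$ is an involution, provided that the pair $\tilde P^\dagger,\tilde D_\mu^\dagger$ satisfies \eqref{char}.

At a node $D_\mu=GP$ for some $G$. Then $\tilde D_\mu=\tilde PG$ and $\tilde D_\mu^\dagger=G^\dagger\tilde P^\dagger$, as required. Otherwise $D_\mu=G(S-r)$ and $P=(S+r^+)(S-r)$. Then $\tilde D_\mu(S+r^+)=\tilde PG$, and so $(S+r^+)^\dagger\tilde D_\mu^\dagger=G^\dagger\tilde P^\dagger$. Hence $\tilde D_\mu^\dagger$ maps the plane $\ker\tilde P^\dagger$ into a line, and annihilates a nonzero vector of that plane.
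\end{proof}

\subsection{The pentagram and short-diagonal maps}

The short-diagonal map of \cite{KS1} can be written as follows \cite{I}. Among $v_i,\dots,v_{i+n}$, intersect the span of $v_i,v_{i+2},\dots$ with the span of $v_{i+1},v_{i+3},\dots$, and call the point $(T_{\rm sh}v)_i$. For $m=2$ this is the pentagram map.

\begin{proposition}\label{short}
Let $e\in\{0,1\}$ be the parity of $n$. For small $u$,
\[
T_{\rm sh}=S^e\prod_{l\text{ odd},\ l<n}T_{\cos(\pi l/n)} .
\]
On lifts, the right hand side is the operator $2^{-n}(D+\hat D)$.
\end{proposition}

\begin{proof}
Since $D_eV=-D_oV$, the sequence $(D+\hat D)V$ lifts $T_{\rm sh}v$. The $\lfloor n/2\rfloor$ nodes in the product have $\mu=-1$, so $D+\hat D$ annihilates the corresponding planes $\ker(S^2-b_\al)$. These planes are independent, because their elements grow at rates close to the distinct numbers $|z|$. By commutativity, the operator that represents the product also annihilates them. It has order $n-e$, so their sum is its kernel. The operator $S^{-e}(D+\hat D)$ has the same order, and both have constant leading coefficients. They are therefore proportional, and the constant is found at $u=0$.
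\end{proof}

\section{Completely integrable discretizations of AGD flows}

Throughout this section $\al_1,\dots,\al_J$ are distinct numbers in $[-1,1)$.

\subsection{The formal limit}

We first determine how the expansion of $b_\al$ depends on $\al$.

\begin{lemma}\label{poly}
With $\psi^+=z\rho\psi$, the equation $D_\mu\psi=0$ has a unique solution $\rho(\al)\in\F$ with constant term $1$. Its part of weight $w>0$ is a polynomial in $\al$ of degree less than $w$, which vanishes at $\al=1$. For all $\al\in(-1,1)$, the expansion of $b_\al/z^2$ is $\chi(\al)=\rho\rho^+$.
\end{lemma}

\begin{proof}
Put $y=\rho-1$ and $Y=\rho S-1=\De+yS$, so that $\psi^{-1}S\psi=z(1+Y)$. Let $u_0=1$ and $u_1=0$. After multiplication by $(\ze^{-1}-1)^n$ the equation reads
\[
\sum_ju_j\Big[(\ze^{-1}-1)^j(2+Y+\ze^{-1}Y)^{n-j}-(\ze-1)^j(2+Y+\ze Y)^{n-j}\Big]1=0 .
\]
The bracket changes sign under $\ze\mapsto\ze^{-1}$. Dividing by $\ze^{-1}-\ze$, we get
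\[
n2^{n-1}y+\sum_{j+l\ge2}\pi_{jl}(\al)\,u_jY^l1=0,
\]
where $\pi_{jl}$ is a polynomial of degree less than $j+l$, and $\pi_{jl}(1)=0$ for $j\ge2$. This determines $y$ recursively by weight, and gives $y=0$ at $\al=1$.

Define the \emph{level} of a term to be its weight minus its exponent of $\al$. If $y$ has level at least $1$, then $Y$ raises levels, and so each term $\pi_{jl}u_jY^l1$ has level at least $1$. By induction $y$ has level at least $1$, which is the bound on degrees.

The last claim is clear away from the nodes. At a node, both $\chi(\al)$ and the expansion of $b_\al/z^2$ solve the equation used in Proposition \ref{exist}. Its formal solution is unique, since the linear part $q(S)$ has $q(1)\ne0$.
\end{proof}

Give the operator $\De$ weight $1$. Since $\De\circ f=f^+\De+(\De f)$, the lowest weight parts of operators in $\F[[\De]]$ multiply as differential operators do. We identify the two by $\De\leftrightarrow\partial$ and $\De^lu_j\leftrightarrow U_j^{(l)}$.

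The operators $\frac{1-\al}2P$ and $\frac{1-\al}2\tilde P$ equal $1$ plus terms of positive weight. By \eqref{lax},
\begin{equation}\label{unip}
\tilde u_j-u_j\quad\text{has weight greater than } j .
\end{equation}
It follows from Lemma \ref{expand} that $T_\al$ preserves regular families. So does $\dagger$, by the Leibniz rule, and hence so does $T_\al^{-1}$.

Let $T_\al$ act by substitution on formal series in the $\De^lu_j$ and $\De^lV$, where $V$ is now a free symbol of weight $1$. By \eqref{unip}, $T_\al-1$ raises weights. The binomial series therefore defines commuting substitutions
\[
T^\nu=\prod_lT_{\al_l}^{\nu_l}:\quad D\mapsto D^\nu,\quad V\mapsto P^\nu V,\qquad\nu\in\R^J .
\]
Every coefficient of $D^\nu$ and of $P^\nu\in\F[[\De]]$ is a polynomial in $\nu$.

\begin{proposition}\label{formal}
If $\nu\in\R^J$ satisfies \eqref{g}, then
\[
P^\nu=1+cQ_k+(\text{weight}>k),\qquad D^\nu=D+c[Q_k,L]+(\text{weight}>n+k).
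\]
\end{proposition}

\begin{proof}
Treat $\al=1/\ka$ in Lemma \ref{poly} as an indeterminate, with
\[
z=\sqrt{(1+\ka)/(1-\ka)}=1+\ka+\cdots,\qquad\ze=\ka/2+\cdots .
\]
The level of a term is now its weight plus its exponent of $\ka$. We have $\psi^{-1}\De\psi=\De+(z\rho-1)S$, and $z\rho-1$ begins in level $1$ with a series $\ka+O(\ka^{-1})$. The level $n$ part of $D\psi=\ze^n\hat D\psi$ shows that this series is $\Psi'/\Psi$. Consequently, if an operator begins with the differential operator $R$ in weight $w$, then its value on $\psi$, divided by $\psi$, begins with $R\Psi/\Psi$ in level $w$.

For a numerical parameter $\be$ we have
\[
\tfrac{1-\be}2(S^2-b_\be)\psi=\frac{\al-\be}{\al-1}\,G\psi,\qquad
G=\frac{(1-\be)(\al+1)\chi(\al)+(1+\be)(\al-1)\chi(\be)}{2(\al-\be)} .
\]
The numerator of $G$ vanishes at $\al=\be$, so $G$ is polynomial in $\al$ in each weight. Its constant term is $1$, and $G=1$ at $\al=1$. By \eqref{lax} and the uniqueness in Lemma \ref{poly}, $G\psi$ plays the role of $\psi$ for the new polygon. Iterating, we obtain two statements for nonnegative integer vectors $\nu$:
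\begin{enumerate}
\item[(a)] $P^\nu\psi=g_\nu G_\nu\psi$, where in each weight $G_\nu-1$ is a polynomial in $\al$ that vanishes at $\al=1$;
\item[(b)] $D^\nu P^\nu$ is a left multiple of $D$.
\end{enumerate}
Both say that certain polynomials in $\nu$ vanish. So both hold for all real $\nu$.

Since $G_\nu-1$ is divisible by $\al-1$, its part of lowest level is divisible by $\al$, and hence is $O(\ka^{-1})$. If that level were less than $k$, then by \eqref{g} the same series would be the lowest part of $(P^\nu-1)\psi/\psi$. This contradicts \eqref{Rzero}. Therefore $(P^\nu-1)\psi/\psi$ begins in level $k$ with $c\ka^k+O(\ka^{-1})$. By \eqref{Q} and \eqref{Rzero}, $P^\nu-1$ begins with $cQ_k$.

By (b), the operator $(D^\nu-D)P^\nu+[D,P^\nu]$ is a left multiple of $D$. If it began in weight at most $n+k$, its lowest part would be a nonzero left multiple of $L$ of order at most $n-2$. This is impossible, and the second formula follows.
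\end{proof}

\subsection{Conserved quantities and complete integrability}

Let $s$ be a positive multiple of $n$, and let $C$ be the Chebyshev polynomial with $C(\cos\theta)=\cos2s\theta$. No zero of $C$ is a node. Define
\[
H_s=-\sum_{C(\al)=0}\frac{F_\al}{C'(\al)}=\la h_s\ra,\qquad h_s=-\sum_{C(\al)=0}\frac{\log(b_\al/z^2)}{2C'(\al)}\in\A .
\]

\begin{proposition}\label{coercive}
The density $h_s$ has weight at least $2s$. The function $H_s$ has no linear part, and its quadratic part is at least
\[
c_s\sum_j\big\la|\De^{s-j}u_j|^2\big\ra,
\]
where $c_s>0$ does not depend on $N$.
\end{proposition}

\begin{proof}
The sum $\sum\varphi(\al)/C'(\al)$ vanishes for polynomials $\varphi$ of degree at most $2s-2$. The first claim thus follows from Lemma \ref{poly}. The linear part of $H_s$ is $\sum c_j\la u_j\ra$, where $c_j$ is the coefficient of $u_j$ in the expansion of $h_s$. It vanishes because $j<2s$. We treat the quadratic part in three steps.

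\emph{The quadratic part of $F_\al$.} Let $\al$ not be a node. Write $u_j(i)=\sum_{\xi^N=1}\hat u_j(\xi)\xi^i$, and put
\[
f_\xi(X)=\sum_j\hat u_j(\xi)\Big(\frac{X-1}2\Big)^j,\qquad a_\xi(X)=f_\xi(1/X)-f_\xi(X).
\]
The operator $D_\mu$ sends the sequence $x^i$ to $p(x)x^i+\sum_\xi E_\xi(x)(x\xi)^i$, where
\[
E_\xi(x)=(x+1)^n\big(X^nf_\xi(1/X)-\mu f_\xi(X)\big),\qquad X=\frac{x-1}{x+1}.
\]
Since $F_\al=\la\log\rho\ra$, the solution in Proposition \ref{exist} can be written as $\psi_i=(ze^{F_\al})^i(1+\sum_{\xi\ne1}\phi_\xi\xi^i)$. To first order, $D_\mu\psi=0$ gives
\begin{equation}\label{first}
\phi_\xi=-\frac{E_\xi(z)}{p(z\xi)},\qquad F_\al=-\frac{E_1(z)}{zp'(z)} .
\end{equation}
If $\la u\ra=0$, then to second order $F_\al=\sum_{\xi\ne1}\Phi_\xi$, where
\begin{equation}\label{Phi}
\Phi_\xi=\frac{E_\xi(z)}{zp'(z)}\,\frac{E_{\bar\xi}(z\xi)}{p(z\xi)}
=\frac{2\ze\,a_\xi(\ze)}{n(1-\ze^2)}\cdot\frac{\ze_*^nf_{\bar\xi}(1/\ze_*)-\ze^nf_{\bar\xi}(\ze_*)}{\ze_*^n-\ze^n}.
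\end{equation}
Here $\ze_*=(z\xi-1)/(z\xi+1)$.

\emph{Summation by residues.} Let $\xi=e^{\ii\vartheta}$ with $0<|\vartheta|<\pi$. Then
\[
\ze_*=\frac{\ze+\eta}{1+\eta\ze},\qquad\eta=\ii\tan(\vartheta/2).
\]
The function $\Phi_\xi$ is rational in $\ze$ and invariant under $\ze\mapsto1/\ze$. So is the differential
\[
\Omega=\frac{\Phi_\xi\,d\al}{C(\al)}=-\frac2n\,\frac{a_\xi(\ze)}{\ze^{2s}+\ze^{-2s}}\cdot\frac{\ze_*^nf_{\bar\xi}(1/\ze_*)-\ze^nf_{\bar\xi}(\ze_*)}{\ze_*^n-\ze^n}\,\frac{d\ze}\ze .
\]
It is regular at $0$ and $\infty$ because $2s>n$. The equation $\ze_*^n=\ze^n$ splits into $n$ quadratic equations $\ze_*=e^{-2\pi\ii l/n}\ze$. For $l=0$ the roots are $\pm1$, where $a_\xi$ vanishes. For $1\le l\le m$ the roots are $\ze=re^{\pi\ii l/n}$, where
\begin{equation}\label{res}
2r\sin(\pi l/n)+(1-r^2)\tan(\vartheta/2)=0 .
\end{equation}
Both solutions $r$ are real, so at these roots $\ze_*=\bar\ze$ and $\ze^{2s}=r^{2s}>0$. Let $r_l$ be the solution in $(-1,1)$, and call $\ze_l=r_le^{\pi\ii l/n}$ the \emph{resonances} of $\xi$. The other roots are their reciprocals.

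At $\ze_l$, the numerator of the middle factor of $\Omega$ is $\ze_l^n\,\overline{a_\xi(\ze_l)}$. Moreover
\[
\omega_l:=\frac{d\log\ze_*}{d\log\ze}=\frac{\ze_*^{-1}-\ze_*}{\ze^{-1}-\ze}
\]
has modulus $1$ and is not $1$. Therefore
\begin{equation}\label{residue}
\operatorname{Res}_{\ze_l}\Omega=\frac{2}{n^2(1-\omega_l)}\cdot\frac{|a_\xi(\ze_l)|^2}{r_l^{2s}+r_l^{-2s}},\qquad \operatorname{Re}\frac1{1-\omega_l}=\frac12 .
\end{equation}
The remaining poles of $\Omega$ lie over the zeros of $C$, and the residue theorem gives
\begin{equation}\label{positive}
-\operatorname{Re}\sum_{C(\al)=0}\frac{\Phi_\xi}{C'(\al)}=\frac1{n^2}\sum_{l=1}^m\frac{|a_\xi(\ze_l)|^2}{r_l^{2s}+r_l^{-2s}} .
\end{equation}

\emph{A uniform lower bound.} By symmetry we may take $\vartheta>0$. The linear map
\begin{equation}\label{iso}
\big(\vartheta^{-j}\hat u_j(\xi)\big)_{j=2}^n\longmapsto\big(a_\xi(\ze_l)\big)_{l=1}^m
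\end{equation}
extends continuously to $0\le\vartheta\le\pi$. We claim that it is always invertible.

At $\vartheta=0$ its matrix is $(x_l^j)$, where $x_l=\lim\vartheta/2\ze_l=-2\sin(\pi l/n)e^{-\pi\ii l/n}$. These numbers are distinct and nonzero. For $0<\vartheta\le\pi$, the $\ze_l$ are distinct points of the open lower half plane. If $a_\xi$ vanishes at them, it also vanishes at their reciprocals, at $-1$, and doubly at $1$. These are $2n+1$ zeros of a Laurent polynomial with exponents between $-n$ and $n$. So $a_\xi=0$, which forces $f_\xi=0$. This proves the claim.

By compactness the inverse of \eqref{iso} is bounded. By \eqref{res}, $|r_l|$ is comparable to $|\vartheta|$. Hence \eqref{positive} is at least $c_s\sum_j|\xi-1|^{2s-2j}|\hat u_j(\xi)|^2$.

Finally, since $h_s\in\A$, the quadratic part of $H_s$ has the form $\sum_\xi\hat u(\xi)^*\mathcal M(\xi)\hat u(\xi)$, where $\mathcal M$ is continuous on the unit circle and independent of $N$. The bound therefore extends to $\xi=\pm1$, and Parseval's identity completes the proof.
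\end{proof}

The Lax equation \eqref{lax} holds for every $N$. For odd $N$, the computation above also gives complete integrability in the sense of \cite{B}.

\begin{proposition}\label{integrable}
Let $N\ge3$ be odd. On the $mN$-dimensional space of small $u$ there are $m(N+1)/2$ analytic functions and $m(N-1)/2$ commuting analytic vector fields with the following properties. The functions are generically independent, and so are the fields. The fields annihilate the functions, and every $T_\al$ preserves both. Near $u=0$ the generic common level sets are unions of tori.
\end{proposition}

\begin{proof}
Let $\be$ range over a compact interval without nodes. Then $T_\be$ and $F_\be$ are analytic in $(\be,u)$ on a common ball, and Proposition \ref{Lax}(2) extends to $\al=\be$ by analytic continuation. The functions $F_\be$ and the fields $X_\be=(\partial_\be T_\be)\circ T_\be^{-1}$ thus have the required invariance and commutation properties. It remains to count them.

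By \eqref{iso}, we can use as linear coordinates the means $\la u_j\ra$ and the $m(N-1)/2$ complex amplitudes $a=a_\xi(\ze_l)$ with $\operatorname{Im}\xi>0$. A resonance determines $\xi=\bar z/z$. So the values of $z^2$ at the resonances of all $\xi\ne1$ are distinct, and they are not real.

By \eqref{first}, the span of the $F_\be$ contains functions $\la u_j\ra+O(u^2)$. The $2$-jet of $F_\be$ is rational in $\ze(\be)$, and its residues lie in the complex span of its values. By \eqref{residue}, for each amplitude the span therefore contains a function
\[
|a|^2+(\text{a quadratic form in the means})+O(u^3).
\]
These $m(N+1)/2$ functions are generically independent. Adding a large multiple of the squares of the first group to the sum of the second gives a nondegenerate minimum at $0$. So the nearby level sets are compact.

Now linearize \eqref{Bianchi}. By \eqref{first}, the $\xi$-th Fourier coefficient of the linear part of $b_\be$ is $z^2(\xi^2-1)\phi_\xi$, and its residue at a resonance is a nonzero multiple of $a$. Comparing residues shows that the linear part of $T_\al$ multiplies $a$ by
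\[
\frac{\bar z^2-z(\al)^2}{z^2-z(\al)^2},
\]
with $z$ taken at the resonance. The logarithmic derivatives of these factors in $\al$ have distinct poles, so they are linearly independent. Hence the linear parts of the $X_\be$ span the rotations of all the amplitudes, which gives $m(N-1)/2$ generically independent fields. A compact connected manifold parallelized by commuting fields is a torus.
\end{proof}

\subsection{An estimate uniform in the number of vertices}

\begin{proposition}\label{apriori}
Consider a family of invariants with $|u_j|\le R\e^j$. If $H_s(u)=O(\e^{2s})$ on the family for arbitrarily large $s$, then the family is regular.
\end{proposition}

\begin{proof}
Write $\|f\|_q=\la|f|^q\ra^{1/q}$. We use the discrete Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\De^lf\|_{2r/l}\le C_r\|f\|_\infty^{1-l/r}\|\De^rf\|_2^{l/r},\qquad 0\le l\le r .
\end{equation}
To prove it, call the left side $x_l$. One summation by parts in $\la|\De^lf|^{2r/l}\ra$ and H\"older's inequality give $x_l^2\le C_rx_{l-1}x_{l+1}$ for $0<l<r$, and \eqref{GN} follows.

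Fix one of the given $s>n$, and put $X=\e^{-s}\sum_j\|\De^{s-j}u_j\|_2$. Apply Lemma \ref{expand}, with $W=2s$, to the part of $h_s$ of degree at least three. The products of weight greater than $2s$ contribute $O(\e^{2s})$.

In the mean of a product of weight $2s$, we sum by parts until every factor has weight at most $s$. This produces a bounded number of products. Let one of them have factors $\De^{l_a}u_{j_a}$, up to shifts. By \eqref{GN} and H\"older's inequality, its mean is $O(\e^{2s}X^\sigma)$, where
\[
\sigma=\sum_a\frac{l_a}{s-j_a}<\sum_a\frac{l_a+j_a}{s}=2 .
\]
The inequality is strict because there are at least three factors, so some factor has weight less than $s$. Only finitely many values of $\sigma$ occur. Let $\sigma_0<2$ be the largest.

Proposition \ref{coercive} now gives $X^2=O((1+X)^{\sigma_0})$, so $X$ is bounded. A sequence of mean zero satisfies $\|f\|_\infty\le\e^{-1}\|\De f\|_2$. Hence $\De^lu_j=O(\e^{j+l})$ whenever $j+l<s$, and $s$ is arbitrarily large.
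\end{proof}

\subsection{Convergence of the orbits}

For $\nu\in\R^J$ and $q\in\Z$, let
\[
v^{(q)}=\prod_lT_{\al_l}^{\lfloor q\nu_l\rfloor}\,v,
\]
computed by changing $q$ one unit at a time. If $\nu$ is integral, this is the orbit of $v$ under the single map $T^\nu$. We denote the corresponding lifts and invariants by $V^{(q)}$ and $u^{(q)}$.

\begin{theorem}\label{main}
Let $\nu\in\R^J$ satisfy \eqref{g}, and let $\gamma$ be a twisted curve in $\RP^m$.
\begin{enumerate}
\item The flow \eqref{AGD} starting at $\gamma$ has a unique smooth solution on a maximal open interval $I\ni0$. The $U_j$ cannot all stay bounded near a finite endpoint of $I$.
\item Let $v_i=\gamma(\e i)$, with the lift of Lemma \ref{sample}, and let $I'\subset I$ be compact. For large $N$, the polygon $v^{(q)}$ is defined whenever $cq\e^k\in I'$. For every $l\ge0$,
\begin{align*}
\e^{-l}\De^lV^{(q)}_i-\partial^l\Gamma(\e i,cq\e^k)&\to0,\\
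\e^{-j-l}\De^lu_j^{(q)}(i)-\partial^lU_j(\e i,cq\e^k)&\to0
\end{align*}
as $N\to\infty$, uniformly for $cq\e^k\in I'$ and bounded $\e i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\nu$ by $-\nu$ changes the sign of $c$, so it suffices to treat $q\ge0$. We rescale time so that the flow is $\Gamma_t=cQ_k\Gamma$ and $t=q\e^k$. Write $|u|_\e=\max_j\e^{-j}\|u_j\|_\infty$ and $|U|=\max_j\|U_j\|_\infty$.

Fix $t_0>0$ and $R>|U(0)|$. Let $q_\e$ be the largest $q\le t_0\e^{-k}$ such that $u^{(0)},\dots,u^{(q)}$ are defined and satisfy $|u|_\e\le R$. These invariants are $O(\e^2)$, so for small $\e$ the next step is always defined.

\emph{Regularity.} The Chebyshev polynomials used for $s=2^an$, $a=1,2,\dots$, have pairwise disjoint sets of zeros. For large $a$ the zeros avoid $\al_1,\dots,\al_J$. Then $H_s$ is conserved for small $\e$, by Proposition \ref{Lax}. Its initial value is $O(\e^{2s})$, by Lemmas \ref{sample} and \ref{expand}. By Proposition \ref{apriori}, the family of all $u^{(q)}$ with $q\le q_\e$ is regular.

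\emph{One step.} Put $\theta_q=q\nu-\lfloor q\nu\rfloor\in[0,1)^J$. Truncate the formal series for $T^{\theta_q}u_j$ and $P^{\theta_q}$ after weight $n+k$, and evaluate them on $u^{(q)},V^{(q)}$. Call the results $\check u^{(q)},\check V^{(q)}$. For integral $\nu$ this changes nothing. In general it changes $\e^{-j}u_j$ and each of its difference quotients by $O(\e)$.

Write the $q$-th step as $T^{\nu'}T^{-\nu''}$, where $\nu',\nu''$ are nonnegative integer vectors from a finite set. Let $Z=T^{-\nu''}V^{(q)}$. Its invariants form a regular family, and by \eqref{unip} they are close to $u^{(q)}$ in the same sense.

Express the corrected data at steps $q$ and $q+1$ in terms of $Z$ and its invariants. The coefficients lie in $\A$ and depend polynomially on $\theta_q$. Up to the truncation, their expansions are those of $T^\sigma$ and $T^{\sigma+\nu}$, where $\sigma=\nu''+\theta_q$. The substitution $T^\sigma$ does not change lowest weight parts. So Proposition \ref{formal} gives
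\begin{equation}\label{step}
\begin{aligned}
\check D^{(q+1)}-\check D^{(q)}&=c[Q_k,L]+(\text{weight}>n+k),\\
\check V^{(q+1)}-\check V^{(q)}&=\big(cQ_k+(\text{weight}>k)\big)Z .
\end{aligned}
\end{equation}

\emph{The invariants.} Write the flow as $\partial_tU_j=K_j(U)$, and let $K_j^\e$ be $K_j$ with $\partial$ replaced by $\De/\e$. Put $\check U^{(q)}_j=\e^{-j}\check u_j^{(q)}$. By Lemma \ref{expand}, the first line of \eqref{step} says that
\[
\check U_j^{(q+1)}-\check U_j^{(q)}=\e^k\big(K_j^\e(\check U^{(q)})+O(\e)\big)
\]
for $q\le q_\e$, and likewise for all difference quotients. These quotients are therefore bounded, and uniformly Lipschitz in $\e i$ and $q\e^k$.

By the Arzel\`a--Ascoli theorem, every sequence $\e\to0$ has a subsequence along which $q_\e\e^k\to t_1$ and the $\e^{-j}u_j^{(q)}$ converge smoothly, uniformly in time. Summing the last display over $q$ shows that the limit $U$ is a smooth solution on $[0,t_1]$ with the given initial value. If $t_1<t_0$, then $|U(t_1)|=R$ by the maximality of $q_\e$.

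In particular $t_1>0$. Thus local solutions exist, and Lemma \ref{unique} gives a unique maximal solution, on an open interval with right endpoint $t_+$. Necessarily $t_1<t_+$. Suppose $t_+$ were finite and $|U|$ bounded on $[0,t_+)$. Taking $t_0>t_+$ and $R$ larger than that bound would contradict $|U(t_1)|=R$. This proves (1).

Now take $t_0<t_+$ and $R>\max_{[0,t_0]}|U|$. By Lemma \ref{unique} every subsequential limit is the solution $U$, so $t_1=t_0$. Since $t_0$ is arbitrary, this proves (2) for the invariants.

\emph{The lifts.} Let $E^{(q)}$ be the matrix with rows $\e^{-l}\De^lV_0^{(q)}$, $l<n$, and define $\check E^{(q)}$ from $\check V^{(q)}$ in the same way. By $DV=0$ and regularity, an operator of weight at least $w$, applied to $V^{(q)}$ at site $0$, gives a combination of these rows with coefficients $O(\e^w)$. The same holds for $Z$. So the matrices of $\check V^{(q)}$ and $Z$ are both $(1+O(\e))E^{(q)}$, and the second line of \eqref{step} gives
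\[
\check E^{(q+1)}=\big(1+\e^k\mathcal Q(q\e^k)+o(\e^k)\big)\check E^{(q)} .
\]
Here $\mathcal Q(t)$ expresses the derivatives of $cQ_k\Gamma$ at $x=0$ in terms of $\Gamma,\dots,\Gamma^{(m)}$. This is Euler's scheme for the linear ordinary differential equation satisfied by the Wronskian matrix of $\Gamma$ at $x=0$. Hence $E^{(q)}$ converges to that matrix. In the same way, $DV=0$ is Euler's scheme in $x$ for $L\Gamma=0$. This gives the convergence for $l<n$, and the equation $DV=0$ then gives it for all $l$.
\end{proof}

\begin{corollary}\label{cor}
The following convergence statements hold for every twisted curve in $\RP^m$, in the sense of Theorem \ref{main}.
\begin{enumerate}
\item For every $k\ge2$, the iterates of the integrable map
\[
\prod_{l=1}^kT_{1-l/k}^{\,(-1)^{l-1}\binom kl}
\]
converge to the $k$-th AGD flow, with $c=k!/k^{k+1}$.
\item For every $k\le m$, the $k$-th AGD flow is the limit of a sequence $v^{(q)}$ formed only with the incidence maps $T_{\cos(\pi l/n)}$, their inverses and shifts.
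\item For $m\ge2$, let $\gamma(x,t)$ solve the second AGD flow. Then the distance from $(T_{\rm sh}^qv)_i$ to
\[
\gamma\Big(\e\big(i+\tfrac{nq}2\big),\ \tfrac n8\,q\e^2\Big)
\]
tends to zero, uniformly when the two arguments stay in a compact subset of $\R\times I$. For $m=2$ this is the convergence of the pentagram map to the Boussinesq flow.
\end{enumerate}
\end{corollary}

\begin{proof}
The coefficient of $\ka^j$ in $\log g_\nu$ is $\frac1j\sum_l\nu_l(1-\al_l^j)$. In (1) the sum equals $\sum_{l=0}^k(-1)^l\binom kl(1-l/k)^j$, which is $0$ for $j<k$ and $k!/k^k$ for $j=k$.

For (2), take $\al_l=\cos(\pi l/n)$ with $1\le l\le n$. The matrix $(1-\al_l^j)_{j,l\le n}$ is invertible, by Vandermonde's determinant at $1,\al_1,\dots,\al_n$. So \eqref{g} has a real solution $\nu$.

For (3), Proposition \ref{short} writes $S^{-n/2}T_{\rm sh}$ formally as $T^\nu$, with a fractional exponent only for $T_{-1}$. The series $g_\nu$ is the factor by which $P^\nu$ multiplies $z^i$ when $u=0$. Hence
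\[
g_\nu=z^{-n/2}\,2^{-n}\big((z+1)^n+(z-1)^n\big)=1+\tfrac n8\ka^2+O(\ka^3).\qedhere
\]
\end{proof}

\subsection{Closed convex curves}

A closed curve, $\gamma(x+1)=\gamma(x)$, is \emph{convex} if no hyperplane meets it more than $m$ times per period, counting multiplicities. This is the smooth counterpart of the original setting of the pentagram map. Convexity is an open condition, by compactness and Rolle's theorem.

\begin{theorem}
If $\gamma$ is closed and convex, then it stays convex under every AGD flow, and $I=\R$ in Theorem \ref{main}. Thus the convergence in Corollary \ref{cor} holds on every bounded time interval.
\end{theorem}

\begin{proof}
We use P\'olya's theorem \cite[Chapter 3]{C}: no nonzero solution of $L\psi=0$ has $n$ zeros on a compact interval $\Lambda$ if and only if
\[
L=(\partial-y_n)\cdots(\partial-y_1)
\]
on $\Lambda$, with smooth real $y_j$. So $\gamma$ is convex exactly when $L$ factors on every compact interval of length less than $1$.

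Give $y_j^{(l)}$ weight $l+1$, and put $U_1=0$. Expanding the product, we find that $U_{l+1}$ equals $-\sum_j\binom{n-j}ly_j^{(l)}$ plus nonlinear terms of weight $l+1$. The matrix of binomial coefficients is invertible. In particular
\[
U_2=-\tfrac12|y|^2-\sum_j(n-j)y_j' .
\]

Suppose the solution exists and is convex for $0\le t<t_*<\infty$. The constants $C$ below do not depend on $t$. Fix $\Lambda$ of length less than $1$. Choose smooth functions $\varphi_1,\varphi_2$ on the circle, each supported in a proper arc, with $\varphi_1^2+\varphi_2^2=1$ and $\varphi_1=1$ on $\Lambda$. Factoring $L$ on each arc and integrating by parts, we get
\[
\int\varphi_a^2U_2\le-\tfrac14\int\varphi_a^2|y|^2+C,\qquad a=1,2 .
\]
The integral $\int U_2=n\int\operatorname{res}L^{1/n}$ is conserved. Adding the two inequalities therefore gives $\|y\|_{L^2(\Lambda)}\le C$.

Take $s>n$ as in the proof of Theorem \ref{main}. Put $X=\sum_j\|U_j^{(s-j)}\|_{L^2}$ and $Y=1+\|y\|_{H^{s-1}(\Lambda)}$. Interpolation on $\Lambda$ gives
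\[
\|y^{(l)}\|_{L^2}\le CY^{\frac l{s-1}}\quad(l\le s-1),\qquad \|y^{(l)}\|_{L^\infty}\le CY^{\frac{l+1/2}{s-1}}\quad(l\le s-2).
\]
Each $y_j^{(s-1)}$ is a linear combination of the $U_l^{(s-l)}$ and of nonlinear monomials in $y$ of weight $s$. These monomials have $L^2$ norm at most $CY^{(s-3/2)/(s-1)}$. Hence $Y\le C(1+X)$.

By Theorem \ref{main}, the limit of $\e^{-2s}H_s$ is conserved by the flow. It is the integral of a differential polynomial of weight $2s$. By Proposition \ref{coercive}, it has no linear part and its quadratic part dominates $X^2$. In the other terms, integrate by parts until each factor has weight at most $s$. Then cover the circle by two intervals $\Lambda$ and substitute $y$. We obtain monomials of weight $2s$ and degree at least three. Estimating the two highest derivatives in $L^2$ and the other factors in $L^\infty$ bounds their integrals by $CY^{(2s-5/2)/(s-1)}$. This exponent is less than $2$, so $X$ and $Y$ are bounded.

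The $U_j$ are therefore bounded, and $t_*\in I$ by Theorem \ref{main}(1). On each $\Lambda$, the functions $y$ converge in $C^{n-1}$ along a sequence $t\to t_*$. So $L(t_*)$ factors on $\Lambda$, and $\gamma(\cdot,t_*)$ is convex. By openness the curve stays convex beyond $t_*$. Hence the solution exists and is convex for all $t\ge0$. The same argument applies to $t\le0$.
\end{proof}

\end{document}
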